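\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand\Rlow{\underline{R}}

\begin{document}

\title{A Short Proof of the Optimality of\\ Linear Score Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller of one object knows the mean of each bidder's value and a common upper bound on values, and ranks mechanisms by worst-case expected revenue. Suzdaltsev (2020) proved that every deterministic, dominant-strategy incentive compatible, ex post individually rational mechanism is weakly outperformed by a corner-hitting linear score auction.

We prove this theorem in less than a page from the supporting hyperplane theorem. The slopes of an affine lower bound on a mechanism's revenue define scores, and the auction with these scores obeys the same bound. No fixed point theorem or matrix algebra is needed, and slopes of either sign are handled together. The argument also gives optimal reserve prices, and it extends to bidder-specific supports and to known higher moments of individual values.
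\end{abstract}

\section{Introduction}
How should a seller who cares about revenue allocate one object among $n$ buyers? The answers of \citet{myerson} and \citet{cremer} take the distribution of values as an input. \citet{suzdaltsev} considers a seller who has only the mean of each value and a common upper bound, and who guards against every joint distribution consistent with these data. She may use any deterministic mechanism that is dominant-strategy incentive compatible and ex post individually rational.

His main theorem states that she loses nothing by using a \emph{linear score auction}. Such an auction converts each bid into a score by a bidder-specific affine function, and sells to the highest scorer unless all scores are negative. The auction can moreover be taken to be \emph{corner-hitting}: the scores of all included bidders agree at the upper bound.

The original proof is long. After passing to the dual of Nature's problem and dealing with ties, it replaces the mechanism's threshold functions by truncated affine ones, which need not be feasible. It then applies Brouwer's theorem to these functions and studies the set of fixed points in three cases, using the determinant and inverse of an associated matrix. Negative dual variables require a further construction.

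We replace everything after the duality step by one inequality. Normalize the upper bound to one. Duality gives an affine function $L$ that lies below the mechanism's revenue and equals its guarantee at the vector of means. Let $\lambda_i$ be the positive part of the slope of $L$ in $v_i$, and give bidder $i$ the score $v_i-\lambda_i(1-v_i)$. The inequality says that \emph{wherever $L$ is positive, it is at most the highest score}. It holds because raising the winner's value does not raise her payment. Applied at the profile where the winner of the score auction bids exactly her price, it shows that this price is at least $L$. The score auction therefore inherits the guarantee.

\subsection{Relation to literature}
The theorem is due to \citet{suzdaltsev}, and his is the only earlier proof we know. Three of our ingredients appear in his paper: the dual description of worst-case revenue, the idea of raising the winner's value to the upper bound, and the formula $r_i=\lambda_i/(1+\lambda_i)$. He obtains this formula after the theorem is proved, when tuning the prices of a linear score auction. What is new here is inequality \eqref{key} and its use to go directly from an arbitrary mechanism to the auction with these prices. We rely on none of his results.

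The overall plan resembles that of \citet{carroll} for robust contracts: extract an affine bound by separation, then build a linear rule that satisfies the same bound. Duality for moment problems is classical \citep{smith}. \citet{carrasco} use it for a single buyer, and \citet{che} uses affine lower bounds on revenue to verify the optimality of a random reserve price. For symmetric bidders, \citet{kocyigit} find the best reserve price in a second-price auction and show that randomized mechanisms can do better. Other work changes the uncertainty that the seller faces. \citet{brooks} let Nature choose the information structure as well, and \citet{bachrach} study randomized mechanisms when expected order statistics are known.

\subsection{Organization of the paper}
Section~\ref{model} states the theorem, section~\ref{prep} proves the duality lemma, and section~\ref{proof} proves the theorem. The remaining sections are not needed for that proof. Section~\ref{param} finds an optimal auction, section~\ref{ext} gives two extensions, and section~\ref{concl} concludes.

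\section{Model}\label{model}
\textbf{Notation.} We choose units so that the upper bound on values is $1$, and write $V=[0,1]^n$. The profile $(w,v_{-i})$ is $v$ with its $i$th coordinate replaced by $w$. For $\mu\in V$, $\Delta(\mu)$ is the set of Borel distributions on $V$ with mean $\mu$.

There are $n$ bidders with private values $v\in V$. The seller knows only that the distribution of $v$ belongs to $\Delta(m)$, for a given $m\in V$. A deterministic mechanism $M$ consists of measurable allocations $x_i:V\to\{0,1\}$ with $\sum_i x_i\le 1$ and measurable transfers $t_i:V\to\mathbb{R}$. Let $\mathcal{M}$ be the set of such mechanisms that satisfy, for all $i$, $v$ and $w$,
\begin{align}
v_ix_i(v)-t_i(v)&\ge v_ix_i(w,v_{-i})-t_i(w,v_{-i}),\tag{IC}\\
v_ix_i(v)-t_i(v)&\ge 0.\tag{IR}
\end{align}
Revenue is $T^M:=\sum_i t_i$. By (IR), $T^M\le 1$, so its expectation is well defined in $[-\infty,1]$. The seller's problem is
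\begin{equation}\label{problem}
\sup_{M\in\mathcal{M}}\Rlow(M),\qquad\text{where}\qquad \Rlow(M):=\inf_{F\in\Delta(m)}\int T^M\,dF .
\end{equation}

\begin{definition}\label{lsa}
For $r\in[0,1]^n$, the \emph{corner-hitting linear score auction} $LSA(r)$ uses the scores $s_i(v_i)=(v_i-r_i)/(1-r_i)$ if $r_i<1$, and $s_i(v_i)=v_i-1$ if $r_i=1$. If all scores are negative, the object is unsold. Otherwise the highest score wins, with ties going to the lowest index. The winner pays the smallest bid at which her score would be nonnegative and at least every rival's score. Losers pay nothing.
\end{definition}

A bidder's price does not depend on her own bid, and she wins if she bids above it and loses if she bids below it. Hence $LSA(r)\in\mathcal{M}$.

\begin{theorem}[\citealp{suzdaltsev}, Theorem 1]\label{main}
For each $M\in\mathcal{M}$ there is an $r\in[0,1]^n$ with $\Rlow(LSA(r))\ge\Rlow(M)$.
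\end{theorem}

Proposition~\ref{opt} below adds that the supremum in \eqref{problem} is attained. We need only the following consequence of the incentive constraints.

\begin{lemma}\label{cap}
Let $M\in\mathcal{M}$. If the object is unsold at $v$, then $T^M(v)\le 0$. If bidder $i$ wins at $v$, then $T^M(w,v_{-i})\le v_i$ for all $w\in[v_i,1]$.
\end{lemma}

\begin{proof}
By (IR), a loser pays at most zero, which gives the first claim. Suppose $i$ wins at $v$. Adding the constraints (IC) between the values $v_i$ and $w$ gives $(w-v_i)(x_i(w,v_{-i})-x_i(v))\ge0$, so she wins at $(w,v_{-i})$ for every $w\ge v_i$. Since she could also win by reporting $v_i$, she pays at most $t_i(v)\le v_i$ there. All other bidders lose.
\end{proof}

\section{Preparations for the proof: duality}\label{prep}
The one outside result we use is the supporting hyperplane theorem: if $g$ is a real-valued convex function on a convex subset of a Euclidean space and $m$ is in the relative interior of that set, then some affine $L\le g$ has $L(m)=g(m)$ \citep[Theorem 23.4]{rockafellar}.

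\begin{lemma}\label{dual}
Let $m\in(0,1)^n$ and $M\in\mathcal{M}$. Every affine $L\le T^M$ satisfies $L(m)\le\Rlow(M)$. If $\Rlow(M)>-\infty$, equality holds for some such $L$.
\end{lemma}

\begin{proof}
The first claim follows by taking expectations. For the second, let $g(\mu):=\inf_{F\in\Delta(\mu)}\int T^M dF$. Point masses show that $g\le T^M$, and mixing distributions shows that $g$ is convex. Since $m$ is interior, it is a proper convex combination of any $\mu\in V$ and some other point of $V$, so $g(\mu)=-\infty$ would force $g(m)=-\infty$. Thus $g$ is real-valued, and we take $L$ to support it at $m$.
\end{proof}

\section{Proof of theorem \ref{main}}\label{proof}
Let $m\in(0,1)^n$; boundary means are treated at the end. We may assume $\Rlow(M)>-\infty$. By Lemma~\ref{dual}, there is an affine function $L(v)=c+\sum_i a_iv_i$ with $L\le T^M$ and $L(m)=\Rlow(M)$. Define
\[
\lambda_i:=\max\{a_i,0\},\qquad r_i:=\frac{\lambda_i}{1+\lambda_i}.
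\]
The scores of $LSA(r)$ are then $s_i(v_i)=v_i-\lambda_i(1-v_i)$. Raising $v_i$ increases $L$ by at most $\lambda_i(1-v_i)$, and this amount is attained, so
\begin{equation}\label{raise}
\max_{w\in[v_i,1]}L(w,v_{-i})=L(v)+v_i-s_i(v_i)\qquad\text{for all $v$ and $i$.}
\end{equation}

\textbf{Step 1.} We show that
\begin{equation}\label{key}
L(v)\le S(v):=\max\{0,s_1(v_1),\ldots,s_n(v_n)\}\qquad\text{for all }v\in V.
\end{equation}
Apply Lemma~\ref{cap} to $M$. If the object is unsold at $v$, then $L(v)\le T^M(v)\le0$. If $i$ wins at $v$, the left side of \eqref{raise} is at most $v_i$, and so $L(v)\le s_i(v_i)$.

\medskip
\textbf{Step 2.} We deduce from \eqref{key} alone that $L\le T^{LSA(r)}$. If $LSA(r)$ does not sell at $v$, then $L(v)\le S(v)=0$. Suppose it sells to bidder $i$ at the price $p\le v_i$, and let $u=(p,v_{-i})$. By the definition of the price, $S(u)=s_i(p)$. Applying \eqref{raise} and then \eqref{key} at $u$, we get
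\[
L(v)\le L(u)+p-s_i(p)\le p .
\]

Taking expectations gives $\Rlow(LSA(r))\ge L(m)=\Rlow(M)$. \hfill$\square$

\medskip
\textbf{Boundary means.} If some $m_i=1$, then $LSA(1,\ldots,1)$ earns $1$ almost surely and is therefore optimal. Otherwise, let $V'$ be the face of $V$ on which $v_i=0$ for every $i$ with $m_i=0$. All distributions in $\Delta(m)$ are concentrated on $V'$, and $m$ is in its relative interior. So Lemma~\ref{dual} holds on $V'$, and we may take $a_i=0$ whenever $m_i=0$. Both steps stay within $V'$: if such a bidder wins, Step 1 needs only $w=v_i$, and in Step 2 we have $u=v$.

\section{Parametric solutions}\label{param}
Inequality \eqref{key} also yields an optimal auction, one of those found by \citet[section 5]{suzdaltsev}. The case where some $m_i=1$ was settled above, so let $m\in[0,1)^n$. Let $\xi$ be the smallest number in $[0,1)$ for which the prices
\[
r_i^*:=\max\left\{0,\;1-\sqrt{\frac{1-m_i}{1-\xi}}\right\}
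\]
sum to at most one. The sum is continuous in $\xi$ and vanishes at $\xi=\max_i m_i$. Hence $\xi$ exists, and either $\xi=0$ or $\sum_i r_i^*=1$.

\begin{proposition}\label{opt}
$LSA(r^*)$ solves \eqref{problem}, and its guarantee is
\[
R^*:=\sum_i r_i^*\,\frac{m_i-r_i^*}{1-r_i^*}.
\]
\end{proposition}

\begin{proof}
Let $s_i^*$ be the scores of $LSA(r^*)$. The function $\sum_i r_i^*s_i^*(v_i)$ has slopes $r_i^*/(1-r_i^*)$, so section~\ref{proof} associates with it the prices $r^*$. It satisfies \eqref{key} because $\sum_i r_i^*\le1$. By Step 2, $\Rlow(LSA(r^*))\ge R^*$.

Now take any $M$ with $\Rlow(M)>-\infty$, and let $L$, $\lambda$ and $r$ be as in section~\ref{proof}. Let $e_i=1$ if $a_i>0$, and $e_i=m_i$ otherwise. By \eqref{key}, $L(r)\le0$ and $L(e)\le1$ (both profiles lie in $V'$). Since $r_i=0$ when $a_i\le0$, and $\lambda_i(1-r_i)=r_i$, these give
\begin{align*}
L(m)&\le\sum_i\lambda_i(m_i-r_i)=\sum_i r_i-\sum_i\lambda_i(1-m_i),\\
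L(m)&\le 1-\sum_i\lambda_i(1-m_i).
\end{align*}
Average the two bounds with weights $1-\xi$ and $\xi$:
\[
\Rlow(M)=L(m)\le\xi+\sum_i\left[(1-\xi)r_i-(1-m_i)\frac{r_i}{1-r_i}\right].
\]
Each bracket is concave in $r_i\in[0,1)$ and is maximized at $r_i^*$. At $r^*$ the right side equals $R^*+\xi(1-\sum_i r_i^*)=R^*$.
\end{proof}

\section{Extensions}\label{ext}
\subsection{Different bounds}
Let $V=\prod_i[\underline v_i,\overline v_i]$ with $0\le\underline v_i<m_i<\overline v_i$. \citet[Theorem 2]{suzdaltsev} treats different upper bounds for two bidders. The following result holds for every $n$.

\begin{proposition}
For some $\lambda\in\mathbb{R}^n_+$, problem \eqref{problem} is solved by the auction with scores $s_i(v_i)=v_i-\lambda_i(\overline v_i-v_i)$, run as in Definition~\ref{lsa} with bids in $[\underline v_i,\overline v_i]$.
\end{proposition}

\begin{proof}
Lemmas~\ref{cap} and~\ref{dual} and identity \eqref{raise} hold with $\overline v_i$ in place of $1$. The winner's price $p$ still satisfies $S(p,v_{-i})=s_i(p)$. So Steps 1 and 2 apply unchanged.

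Consider the affine functions $L$ that have $L(m)\ge0$ and satisfy \eqref{key} with the scores defined by their own slopes. They form a closed set containing $0$. The set is bounded, because $L\le\max_i\overline v_i$ on $V$ and $m$ is interior. Choose a member that maximizes $L(m)$. By Step 1 no mechanism guarantees more than this maximum, and by Step 2 the associated auction guarantees it.
\end{proof}

\subsection{Higher moments}
Return to $V=[0,1]^n$, and let the seller know $\mathbb{E}(v_i^k)$ for all $i$ and $k=1,\ldots,K$. Assume that this vector of moments is interior to the set of attainable ones, and let $\Rlow$ denote the corresponding guarantee. \citet[section 8]{suzdaltsev} leaves higher moments open. Our argument covers them, with nonlinear scores.

A \emph{score auction} assigns each bidder a continuous nondecreasing function of her own bid and allocates as in Definition~\ref{lsa}. The winner pays the infimum of her winning bids. The allocation is monotone, so the auction belongs to $\mathcal{M}$.

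\begin{proposition}
For each $M\in\mathcal{M}$, some score auction has a guarantee of at least $\Rlow(M)$.
\end{proposition}

\begin{proof}
Assume $\Rlow(M)>-\infty$, and repeat the proof of Lemma~\ref{dual} with $\mu$ ranging over the attainable moment vectors. This gives polynomials $\phi_i$ of degree at most $K$ such that $L(v)=\sum_i\phi_i(v_i)$ lies below $T^M$ and has expectation $\Rlow(M)$ under every admissible distribution. Define the continuous functions
\[
s_i(v_i):=v_i+\phi_i(v_i)-\max_{w\in[v_i,1]}\phi_i(w),\qquad \sigma_i(v_i):=\max_{w\in[0,v_i]}s_i(w).
\]
Identity \eqref{raise} holds by construction, so Step 1 gives \eqref{key}.

Run the score auction with the scores $\sigma_i\ge s_i$. If it does not sell at $v$, then $L(v)\le S(v)=0$. If $i$ wins, let $q$ be the smallest number in $[0,1]$ with $s_i(q)\ge\max\{0,\max_{j\ne i}\sigma_j(v_j)\}$. Every winning bid is at least $q$, so both $v_i$ and her payment are at least $q$. Also $S(q,v_{-i})=s_i(q)$, and the display in Step 2 gives $L(v)\le q$. Thus the auction's revenue is at least $L$ everywhere.
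\end{proof}

\section{Conclusion}\label{concl}
Linear scores are optimal because the dual bound on revenue is affine: a bidder's score is her value minus the most that this bound can gain when her value rises. The argument has two limitations.
\begin{itemize}
\item \textbf{Randomization.} Lemma~\ref{cap} uses the fact that a winner already receives the object for sure, so that a higher report cannot raise her payment. This fails for lotteries.
\item \textbf{Cross moments.} Information about covariances makes $L$ non-separable. The gain in \eqref{raise} then depends on rivals' values, and it no longer defines a score of the bidder's own bid.
\end{itemize}

\end{document}
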